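# An Exact Causality Criterion for Island Models

Claude

*Autonomous unpublished manuscript*

## Abstract

In double holography, brane and bath operators can fail to commute at separations that the effective description calls spacelike. For scalar operators in AdS$_d$-covariant models we show that one condition decides the matter in every dimension: the cosine transform of the mixed spectral measure must vanish on $(-\pi,\pi)$. The condition is necessary and sufficient at the generalized free level and assumes no bulk dictionary. A brane world of conformal depth $\mu_0$ with finitely many brane fields admits a causal dictionary if and only if $\mu_0\ge\pi$. Locally coupled brane matter never restores causality in pure AdS, contrary to a recent claim. We also determine the smallest brane diamond that can carry any operator commuting with the spacelike part of the bath. Finally, we prove that a causal completion preserving the spectral data below a cutoff $\Lambda$ needs spectral weight $\exp(\Lambda\sqrt{\pi^2-\mu_0^2}+o(\Lambda))$, and that this weight suffices.

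## 1 Introduction

An effective description of quantum gravity comes with a light cone, and one must ask whether its operators respect it. Island models make the question concrete. In double holography, a gravitating brane $Q$ is joined to a bath $\Sigma$, and both bound a higher-dimensional bulk [1–3]. Omiya and Wei showed that bulk light rays connect points of $Q$ and $\Sigma$ that are effectively spacelike, and that commutators detect this shortcut [4].

Several responses have followed. Karch, Sun and Uhlemann argued that in string theory the effective description has a different bulk dual [5]. Neuenfeld and Srivastava argued that the time advance cannot be resolved below the brane cutoff [6]. Geng and Randall built a causal model of transparent boundary conditions and attributed any violation to heavy modes [7].

Deng [8] proposed three conditions: localization (L), a local bulk dictionary (D), and matching of effective and bulk separation (M). Together they imply micro-causality. The necessity stated there is that any violation breaks one of them, which is the contrapositive of sufficiency. Models without (D) are left undecided. Ref. [8] also asserts that brane worlds with confined matter, including the defect-extremal-surface (DES) construction [9], satisfy all three conditions.

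We give an exact criterion and use it to decide these cases. There are five results.

- **(G)** Micro-causality is equivalent to a gap in the Fourier transform of one spectral measure.
- **(N)** The gap is bounded by the density of boundary operators, whatever the dictionary.
- **(B)** In brane worlds the gap is exactly the conformal depth. For a finite brane sector, condition (D) follows from maximizing the gap.
- **(A)** The obstruction extends to nonlinear and non-covariant operators, and it defines a sharp minimal length on the brane.
- **(C)** Restoring causality above a cutoff has an exponential cost, with an exponent that we compute.

We build on several earlier ideas. Reeves et al. related the depth of a brane to the spacing of boundary dimensions [10]. Gesteau and Liu related time-band algebras to the exponential type of a spectral measure [11]. Levine and Paulos derived locality sum rules for AdS form factors [12]. The inequality behind (N) is a classical gap theorem [13,14], and (A) uses the timelike tube theorem [15]. To our knowledge, the criterion for mixed commutators and the sharp statements (B), (A) and (C) are new.

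## 2 Review of double holography

**Geometry.** Let $d\ge2$ and $h=(d-1)/2$. We consider

$$ds^2=\frac{d\mu^2+ds_d^2}{w(\mu)^2},\qquad ds_d^2=\frac{-d\tau^2+d\chi^2+\sin^2\!\chi\,d\Omega_{d-2}^2}{\cos^2\chi},\qquad 0<\mu\le\mu_0 .$$

The function $w$ is smooth on $[0,\mu_0]$, positive for $\mu>0$, and equal to $\mu+O(\mu^3)$ near zero. The bath lies at $\mu=0$ and the brane at $\mu_0$, which we call the *conformal depth*.

Pure AdS has $w=\sin\mu$ and $\mu_0<\pi$. In that case we write $\alpha=\pi-\mu_0$. Non-negative tension means $\alpha\le\pi/2$, and the critical limit is $\alpha\to0$.

**Effective separation.** After a Weyl transformation, $Q$ and $\Sigma$ are two copies of AdS$_d$ glued into $\mathbb R\times S^{d-1}$. Use the isometries to put $p\in Q$ at $\tau=\chi=0$. For $p'=(\tau,\chi,\Omega)\in\Sigma$, define

$$Z=\frac{\cos\tau}{\cos\chi},\qquad \mathcal R_T=\{|\tau|<\pi,\ Z>\cos T\},\qquad 0<T\le\pi .$$

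The points are effectively spacelike when $|\tau|<\pi-\chi$, which is the region $\mathcal R_\pi$. In pure AdS they are spacelike in the bulk only on $\mathcal R_{\mu_0}$.

**Operators.** Let $\mathcal O_Q$ and $\widetilde{\mathcal O}$ be Hermitian AdS$_d$ scalars on $Q$ and $\Sigma$, with one-point functions subtracted. Their boundary operator expansion gives

$$\langle\mathcal O_Q(p)\,\widetilde{\mathcal O}(p')\rangle=\int G^{(d)}_\nu(Z)\,d\rho(\nu),\qquad G^{(d)}_\nu=\frac1{2\pi^h}\sum_{k\ge0}\frac{\Gamma(h+\nu+2k)}{k!\,\Gamma(1+\nu+k)}(2Z)^{-h-\nu-2k}. \tag{2.1}$$

Here $G_\nu$ is the Wightman function of a free field of dimension $h+\nu$, continued from $Z>1$ with the usual $i0$ prescription. That field obeys $\widehat\Box\phi=\nu^2\phi$, where $\widehat\Box=\Box+h^2$.

We assume that the *mixed spectral measure* $\rho$ is tempered, meaning that its total variation grows polynomially. We also assume that it is supported in $[\nu_*,\infty)$ with $\nu_*>-\min(1,h)$, which is the strict unitarity bound. No bulk is assumed in (2.1), so both the bulk-first and boundary-first formulations of [8] are included.

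At leading order in $1/N$ the operators are generalized free fields. For a discrete spectrum,

$$\widetilde{\mathcal O}=\sum_nb_n\phi_n,\qquad\mathcal O_Q=\sum_na_n\phi_n,\qquad\rho=\sum_na_nb_n\,\delta_{\nu_n}, \tag{2.2}$$

where the $\phi_n$ are independent free fields and $\sum b_n^2\delta_{\nu_n}$ is tempered. A *dictionary* is any real sequence $a_n$ with $\sum a_n^2\delta_{\nu_n}$ tempered. It may be completely nonlocal in $\mu$.

Two brane operators, or two bath operators, then commute at spacelike separation, because each $\phi_n$ is local. Only the mixed commutator is at issue.

## 3 A necessary and sufficient criterion for micro-causality

Define the even tempered distribution

$$F(s)=\int\cos(\nu s)\,d\rho(\nu).$$

The *delay* $T_\rho\in[0,\infty]$ is the largest $T$ such that $F$ vanishes on $(-T,T)$.

**(G) Gap criterion.** *Let $0<T\le\pi$. The vacuum commutator $\langle[\mathcal O_Q(p),\widetilde{\mathcal O}(p')]\rangle$ vanishes on $\mathcal R_T$ if and only if $\rho$ is real and $T_\rho\ge T$.*

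For generalized free fields the commutator is a c-number. Micro-causality is then equivalent to $T_\rho\ge\pi$. In an interacting theory this condition remains necessary.

**Reduction to three dimensions.** Term by term, the series (2.1) gives

$$G^{(d+2)}_\nu=-\frac{\partial_ZG^{(d)}_\nu}{2\pi},\qquad G^{(d-1)}_\nu(Z)=\sqrt2\int_0^\infty\frac{dv}{\sqrt v}\,G^{(d)}_\nu(Z+v),\qquad G^{(3)}_\nu(\cosh r)=\frac{e^{-\nu r}}{4\pi\sinh r}.$$

Keep $\rho$ fixed and set $W^{(d)}=\int G_\nu^{(d)}d\rho$. The first two relations also hold for $W^{(d)}$. The $v$ integral converges for $d\ge4$, and for $d=3$ if $\nu_*>-1/2$. This suffices to pass from the given dimension to three dimensions and back.

Both operations preserve analyticity on $\mathbb C\setminus(-\infty,Z_0]$, since $Z\mapsto Z+v$ preserves that domain. The function $W^{(3)}$ is analytic off $(-\infty,1]$. Hence so is $W^{(d)}$, and $W^{(d)}$ extends to $\mathbb C\setminus(-\infty,\cos T]$ exactly when $W^{(3)}$ does.

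**Reality.** The opposite operator ordering has measure $\bar\rho$. For $Z>1$ the commutator is therefore $2i\int G^{(d)}_\nu\,d\,\mathrm{Im}\rho$. If this vanishes, so does its three-dimensional counterpart. Uniqueness of the Laplace transform then gives $\mathrm{Im}\rho=0$. From now on $\rho$ is real.

**Commutators and analyticity.** The two orderings are the boundary values of $W^{(d)}(\cos(\tau\pm i0)/\cos\chi)$. If $W^{(d)}$ extends to $\mathbb C\setminus(-\infty,\cos T]$, they agree on $\mathcal R_T$.

Conversely, suppose that they agree there. Positivity of energy allows restriction to the worldline $\chi=0$. The even function $W^{(d)}(\cos\tau)$ then has no jump across $(-T,T)$, so it continues analytically through that interval by the edge-of-the-wedge theorem. Being even, the continuation is analytic in $\cos\tau$. This is the required extension.

**The jump.** In the strip $|\mathrm{Re}\,\tau|<\pi$,

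$$4\pi i\sin\tau\;W^{(3)}(\cos\tau)=\begin{cases}\ \ \int e^{-i\nu\tau}d\rho,&\mathrm{Im}\,\tau<0,\\[2pt]-\int e^{i\nu\tau}d\rho,&\mathrm{Im}\,\tau>0.\end{cases}$$

The jump of the right side is $2F(\tau)$. If $W^{(3)}$ extends, then $F=0$ on $(-T,T)$. If $F=0$ there, the right side continues to an odd analytic function. Dividing it by $\sin\tau$ gives an even analytic function, so $W^{(3)}$ extends. This proves (G). ∎

Write $f(\nu)=\int\hat f(s)e^{i\nu s}ds$. Micro-causality is then the family of sum rules

$$\int f\,d\rho=0\qquad\text{for all even }f\text{ with }\hat f\in C_c^\infty(-\pi,\pi). \tag{3.1}$$

## 4 Causality and the density of boundary operators

Suppose the spectrum is discrete. Let $N(R)$ count the distinct values $|\nu_n|\le R$, and set

$$D=\liminf_{R\to\infty}\frac1R\int_1^R\frac{N(t)}t\,dt .$$

If $N(R)/R$ has a limit, that limit is $D$.

**(N) Density bound.** *If $F\not\equiv0$, then $T_\rho\le\pi D$.*

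**Proof.** Suppose $F=0$ on $(-T,T)$ with $T>0$, and let $F_+$ be its part in $s>0$. For $z=x+iy$ with $y>0$, define $\mathcal G$ by

$$\int F_+(s)\,e^{izs}ds=-iz\,\mathcal G(z^2). \tag{4.1}$$

For large $k$ we have $F=(1-\partial_s^2)^kF_k$, where $F_k=\int(1+\nu^2)^{-k}\cos(\nu s)\,d\rho$ is bounded and continuous. The distributions $F_+$ and $(1-\partial_s^2)^k(\theta F_k)$ differ by an odd distribution supported at zero. Therefore

$$\mathcal G(\lambda)=(1+\lambda)^k\int\frac{d\rho(\nu)}{(1+\nu^2)^k(\nu^2-\lambda)}+\text{polynomial}.$$

Thus $\mathcal G$ is a nonzero meromorphic function, with at most simple poles at the points $\nu_n^2$. Since $F_+$ is tempered and supported in $[T,\infty)$, there are constants $C,K$ with

$$|\mathcal G(z^2)|\le C(1+|z|)^K(1+|y|^{-K})\,e^{-T|y|}. \tag{4.2}$$

Evenness in $z$ extends this bound to $y<0$.

The mean of $\log|\mathcal G(z^2)|$ on $|z|=R$ is at most $-2TR/\pi+O(\log R)$. By Jensen's formula it is at least $-2\int_1^RN(t)\,dt/t-O(\log R)$. Hence $T\le\pi D$. ∎

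**Sharpness.** Suppose that $\nu_n\ge0$, that the set $\{\pm\nu_n\}$ is separated, and that $N(R)=DR+O(1)$. Suppose also that $|b_n|$ is bounded below by an inverse power of $1+\nu_n$. Then, for every $T<\pi D$, some nonzero dictionary has delay at least $T$.

To see this we use Theorem B of [14]. For a separated set, the supremum of the gap lengths of Fourier transforms of nonzero finite measures on it is $2\pi$ times its interior Beurling–Malliavin density. Here that density is $D$.

Take such a measure, centre its gap, and keep a nonzero real or imaginary part. Then keep its even part, or multiply by $\nu$ if the even part vanishes. Folding onto $\nu\ge0$ and dividing the weights by $b_n$ gives the dictionary.

**The exceptional case.** We have $F\equiv0$ exactly when $\rho$ is odd. By unitarity, an odd $\rho$ is supported in $|\nu|<1$. So when $D<1$, the only causal mixed correlators are finite sums of $G_\nu-G_{-\nu}$ with $|\nu|<1$.

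These are the correlators that Geng and Randall obtained from transparent boundary conditions, in eq. (3.22) of [7]. Below unit density, their solution is the only possibility.

## 5 Causality in brane world constructions

**Setup.** Take a bulk scalar $\phi=w^hu$ of mass $M$, with $\kappa=\sqrt{M^2+d^2/4}>0$. Write $u_0=u|_{\mu_0}$. Couple it locally to fields $\psi_j$ confined to the brane:

$$S=-\frac12\int_{\mathrm{AdS}_d}\Big[\int_0^{\mu_0}\!d\mu\,\big(u'^2+u(V-\widehat\Box)u\big)+u_0(\beta-\zeta\widehat\Box)u_0+\sum_j\psi_j(\omega_j^2-\widehat\Box)\psi_j-2u_0\mathcal X\Big].$$

Here $\mathcal X=\sum_jg_j\psi_j$, and

$$V=w^h(w^{-h})''+\frac{M^2}{w^2}+h^2=\frac{\kappa^2-1/4}{\mu^2}+\text{bounded}.$$

The constant $\beta$ is a brane mass term and $\zeta\ge0$ is a brane kinetic term.

After a rotation, and after dropping decoupled fields, the $\omega_j>0$ are distinct and $g_j\ne0$. We allow finitely many fields, or a tower with $\omega_j\to\infty$ and $\sum g_j^2/\omega_j^2<\infty$. A tower describes the boundary expansion of a large-$N$ brane operator $\mathcal X$. This is the quadratic scalar version of the models considered in Section 6 of [8].

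The modes satisfy

$$-u''+Vu=\lambda u,\qquad(\omega_j^2-\lambda)\psi_j=g_ju_0,\qquad u'(\mu_0)+(\beta-\zeta\lambda)u_0=\mathcal X, \tag{5.1}$$

with $u\propto\mu^{\kappa+1/2}$ at the bath. This problem is self-adjoint for the norm $\int u^2+\zeta u_0^2+\sum\psi_j^2$, and its spectrum is discrete. We assume stability, so that $\lambda_n=\nu_n^2$ with $\nu_n\ge0$.

The bath operator is $\widetilde{\mathcal O}=\lim_{\mu\to0}\mu^{-\kappa-1/2}u$. Let $N_Q(R)$ count the $\omega_j\le R$.

**(B) Brane worlds.**

1. *The operators $u_0$, $\psi_j$ and $\mathcal X$ each have delay exactly $\mu_0$. They are micro-causal if and only if $\mu_0\ge\pi$.*
2. *If $\limsup N_Q(R)/R<1-\mu_0/\pi$, no nonzero dictionary is micro-causal.*
3. *For finitely many $\psi_j$, every nonzero dictionary has delay at most $\mu_0$. Equality holds if and only if*
$$\mathcal O_Q=P_0(\widehat\Box)u_0+\sum_jc_j\psi_j \tag{5.2}$$
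*for a polynomial $P_0$ and constants $c_j$.*

**Radial estimates.** Let $\varphi(\lambda,\mu)$ solve the first equation of (5.1), normalized by $\varphi\sim\mu^{\kappa+1/2}$. It is entire in $\lambda$. We use the standard estimates for perturbed Bessel operators [16]:

$$|\varphi(z^2,\mu)|\le C\mu^{\kappa+1/2}e^{\mu|y|},\qquad|\varphi'(z^2,\mu_0)|\le C(1+|z|)\,e^{\mu_0|y|},$$

$$\varphi(z^2,\mu_0)=c\,z^{-\kappa-1/2}\Big[\cos\!\big(\mu_0z-\tfrac{\pi\kappa}2-\tfrac\pi4\big)+o(e^{\mu_0|y|})\Big]. \tag{5.3}$$

The last holds as $|z|\to\infty$ with $x\ge0$, and $c\neq0$. With a Dirichlet condition at $\mu_0$, the counting function is $\mu_0R/\pi+O(1)$.

The normalized modes have $u_n=b_n\varphi(\lambda_n,\cdot)$. If $b_n$ vanished, the second equation of (5.1) would leave at most one nonzero $\psi_j$, and the third would force it to vanish. So $b_n\ne0$, and the spectrum is simple.

The functionals $u(\mu)$, $\psi_j$ and $\mathcal X$ are bounded by the quadratic form of (5.1), uniformly in $\mu$. Their mode coefficients therefore obey $\sum a_n^2/(1+\lambda_n)\le C$. Now take $\mu$ to be a small multiple of $1/R$, so that $\varphi(\lambda,\mu)\ge\frac12\mu^{\kappa+1/2}$ for $0\le\lambda\le R^2$. This gives $\sum_{\nu_n\le R}b_n^2=O(R^{2\kappa+3})$, and all the measures involved are tempered.

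**Proof of part 1.** Define

$$\Pi(\lambda)=\sum_j\frac{g_j^2}{\omega_j^2-\lambda},\qquad A(\lambda)=\varphi'(\lambda,\mu_0)+(\beta-\zeta\lambda-\Pi)\,\varphi(\lambda,\mu_0).$$

Solving (5.1) with a unit source for the operator $\mathcal O$ gives

$$\sum_n\frac{a_nu_n(\mu)}{\lambda_n-\lambda}=\mathcal G_{\mathcal O}(\lambda)\,\varphi(\lambda,\mu),\qquad\mathcal G_{\mathcal O}=\frac{m_{\mathcal O}}{A}. \tag{5.4}$$

For $\mathcal O=u_0,\ \psi_j,\ \mathcal X$ we have $m_{\mathcal O}=1,\ g_j/(\omega_j^2-\lambda),\ \Pi$, respectively. Setting $\mathcal O=u_0$ and $\mu=\mu_0$ shows that

$$\mathcal G_{\mathcal O}=\frac{m_{\mathcal O}\,\mathcal S}{\varphi(\lambda,\mu_0)},\qquad\mathcal S(\lambda)=\sum_n\frac{u_n(\mu_0)^2}{\lambda_n-\lambda}.$$

At $\lambda=z^2$ with $y\ge1$, both $m_{\mathcal O}$ and $\mathcal S$ are polynomially bounded. At $\lambda=-y^2$, both have modulus at least a constant times $y^{-2}$, because their terms all have the same sign. With (5.3) we obtain, for sufficiently large $y$,

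$$|\mathcal G_{\mathcal O}(z^2)|\le C|z|^Ke^{-\mu_0y},\qquad|\mathcal G_{\mathcal O}(-y^2)|\ge C^{-1}y^{-K}e^{-\mu_0y}.$$

By the Paley–Wiener–Schwartz theorem, $-iz\mathcal G_{\mathcal O}(z^2)$ is the Fourier–Laplace transform of a distribution $E$ supported in $[\mu_0,\infty)$. The lower bound shows that its support begins exactly at $\mu_0$.

It remains to identify $E$. Multiplied by $-iz$, the left side of (5.4) is the transform of $\theta(s)\sum_na_nu_n(\mu)\cos\nu_ns$. Add to this distribution its reflection in $s$, divide by $\mu^{\kappa+1/2}$, and let $\mu\to0$. The bound on $\varphi$ justifies dominated convergence against test functions. The result is $F(s)=E(s)+E(-s)$, so the delay is $\mu_0$. Now apply (G).

**Proof of part 2.** On the codimension-one subspace $u_0=0$, the quadratic form and the norm are those of the Dirichlet problem together with decoupled $\psi_j$. The min–max principle gives

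$$N(R)=\mu_0R/\pi+N_Q(R)+O(1).$$

A nonzero dictionary has $F\not\equiv0$, because $b_n\ne0$ and the $\nu_n\ge0$ are distinct. Now apply (N) and (G).

**Proof of part 3.** Here $D=\mu_0/\pi$, so (N) gives the upper bound. A nonzero operator (5.2) attains it, by part 1 and because $\widehat\Box$ acts on $F$ as $-\partial_s^2$.

Conversely, suppose the delay is $\mu_0$, and define $\mathcal G$ by (4.1). The determinant of the linear system (5.1) is $\tilde A=A\prod_j(\omega_j^2-\lambda)$. It is entire and vanishes at every $\lambda_n$. It also satisfies $|\tilde A(z^2)|\le C(1+|z|)^Ke^{\mu_0|y|}$.

Hence $P=\mathcal G\tilde A$ is entire. By (4.2), $|P(z^2)|$ is bounded by a power of $1+|z|$ times $1+|y|^{-K}$. Since $\log|P|$ is subharmonic and $\log|y|$ is locally integrable, averaging over unit discs removes the second factor. So $P$ is a polynomial.

Partial fractions now give

$$\mathcal G=\frac1A\Big[P_0(\lambda)+\sum_j\frac{c_jg_j}{\omega_j^2-\lambda}\Big].$$

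The residue of $\mathcal G$ at $\lambda_n$ is $-a_nb_n$. Comparing with (5.4) and dividing by $b_n$ gives (5.2). ∎

**Consequences for confined matter.** In pure AdS we have $\mu_0<\pi$. Every confined field with $g_j\ne0$ therefore violates effective micro-causality, however weak its coupling. It sources the bulk field, and positivity of the spectral weights prevents the brane from delaying the signal. The claim of [8] that confinement makes (M) automatic is thus false for these DES-type models.

Changing the dictionary does not help unless the brane carries an infinite tower of upper density at least $\alpha/\pi$. For a finite brane sector, the best dictionaries are exactly the local ones, so (D) is derived and need not be assumed.

**A causal example.** The condition $\mu_0\ge\pi$ can be met in a warped bulk. The three-dimensional Janus solution [17] has metric $dr^2+f\,ds_2^2$, with $f=\frac12(1+k\cosh2r)$ and $0<k<1$. End it on a tensionless brane at $r=0$, with a Dirichlet condition for the dilaton. Since $f\le1$ wherever $k\cosh2r\le1$,

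$$\mu_0=\int_0^\infty f^{-1/2}\,dr\ \ge\ \tfrac12\,\mathrm{arccosh}(1/k).$$

For $k\le1/\cosh2\pi$, stable probe scalars in this brane world are exactly micro-causal.

## 6 On the necessity of the criterion for arbitrary operators

So far the brane operators have been covariant and linear in the modes. We now drop both restrictions.

Consider the brane diamond $|\tau|+\chi<\epsilon$. Its effective spacelike complement in the bath is $\mathcal B_{\pi-\epsilon}$, where $\mathcal B_T=\{|\tau|+\chi<T\}$. Let $\mathcal A(\epsilon)$ consist of the bounded operators on the Fock space of the $\phi_n$ that commute with $e^{i\widetilde{\mathcal O}(f)}$ for all real test functions $f$ supported in $\mathcal B_{\pi-\epsilon}$. Any micro-causal assignment of operators to the diamond must lie in $\mathcal A(\epsilon)$.

**(A) Minimal length.** *Suppose the $\nu_n\ge0$ are distinct, $b_n\ne0$, and $D<1$. Then $\mathcal A(\epsilon)=\mathbb C\mathbf 1$ for $\epsilon<\min(\pi-\pi D,\pi/2)$.*

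*In a brane world with finitely many brane fields and $\pi/2\le\mu_0<\pi$, the threshold is exact. The algebra is trivial for $\epsilon<\pi-\mu_0$ and nontrivial for $\epsilon>\pi-\mu_0$.*

**An auxiliary wave equation.** Put $T=\pi-\epsilon$. Weyl operators act irreducibly on Fock space when their one-particle vectors form a dense real subspace (see Section 4 of [15]). It therefore suffices to show that a one-particle vector $v=\oplus v_n$ vanishes if

$$\mathrm{Re}\langle v|\widetilde{\mathcal O}(f)|0\rangle=0\quad\text{for all real }f\text{ supported in }\mathcal B_T .$$

Define $\sigma_n(f)=\mathrm{Re}\langle v_n|\phi_n(f)|0\rangle$ and

$$U(s,x)=\sum_nb_n\cos(\nu_ns)\,\sigma_n(x).$$

All frequencies of $\phi_n$ exceed $\nu_n$, so $\|\phi_n(f)|0\rangle\|$ decays faster than any power of $\nu_n$. Hence $U$ is smooth in $s$, with values in distributions on AdS$_d$. It solves

$$(\partial_s^2+\widehat\Box)\,U=0$$

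on the analytic spacetime $\mathbb R_s\times\mathrm{AdS}_d$, where $s$ is a spatial coordinate.

Both $U$ and $\partial_sU$ vanish on $\{0\}\times\mathcal B_T$. So $\theta(s)U$ is also a solution over $\mathcal B_T$, and it vanishes for $s<0$. Holmgren's theorem and evenness in $s$ then show that $U$ vanishes near $\{0\}\times\mathcal B_T$.

**Continuation to a full time slice.** We use Theorem 3.2 of [15]. If a distributional solution of an analytic wave equation vanishes near a timelike segment, it vanishes near every curve obtained from that segment by a timelike deformation with fixed endpoints.

For $|s|<\pi$, our spacetime is conformal to

$$-d\tau^2+d\chi^2+\sin^2\!\chi\,d\Omega_{d-2}^2+\cos^2\!\chi\,ds^2,$$

which is part of $\mathbb R\times S^d$. The shortest arc from $\chi=s=0$ to $(\chi,\Omega,s)$ stays in this part. Its length $\ell$ satisfies $\cos\ell=\cos\chi\cos s$, so $\ell\le\max(|s|,\pi/2)$.

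Deforming the central worldline along these arcs shows that $U=0$ wherever $|\tau|+\ell<T$. Choose $T'$ with $\max(\pi D,\pi/2)<T'<T$. For every $f$ supported in the slab $|\tau|<T-T'$, we obtain

$$\sum_nb_n\sigma_n(f)\cos\nu_ns=0\qquad\text{for }|s|<T'.$$

By (N), every $\sigma_n(f)$ vanishes. The slab contains a full time slice, so the time-slice property of the free field $\phi_n$ gives $v_n=0$. This proves triviality.

**Sharpness.** Let $T<\mu_0$. On $\mathcal B_T$ we have $Z>\cos T+\sin T\tan\chi$, so $\mathcal B_T\subset\mathcal R_T$. Isometries close to the identity act continuously on the conformal cylinder, and so they map $\mathcal B_T$ into $\mathcal B_{\mu_0}$. By (B) and (G), the field $u_0$ smeared sufficiently near the centre commutes with the bath on $\mathcal B_T$. Its Weyl operators are nontrivial elements of $\mathcal A(\pi-T)$. ∎

For pure AdS of radius $L$, the minimal proper half-height of the diamond is exactly

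$$L\,\frac{\alpha}{\sin\alpha}.$$

This tends to $L$ in the critical limit, in agreement with the cutoff estimated in [6]. No construction in terms of the coupled modes can place a causal operator in a smaller diamond.

## 7 The cost of restoring causality

One may try to keep the light modes and repair causality with heavy ones. Let $\rho_0$ be a real mixed measure with delay $T_0<\pi$. Define

$$\|m\|_p=\int(1+|\nu|)^{-p}\,d|m| .$$

Choose integers $q\geq0$ and $p\ge q+2$ with $\|\rho_0\|_q<\infty$. The cost of a causal completion at cutoff $\Lambda>1$ is

$$\mathcal C(\Lambda)=\inf\big\{\|\rho-\rho_0\|_p:\ \rho\text{ is real, satisfies (3.1), and equals }\rho_0\text{ on }\nu<\Lambda\big\}.$$

Every such $\rho$ is realized by unitary generalized free fields. One adds modes with spectral measure $|\rho-\rho_0|$ and couplings $1$ and $\pm1$ to the two operators. Conversely, by Cauchy–Schwarz, $\|\rho\|_p$ is at most the geometric mean of the corresponding brane and bath spectral weights.

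**(C) Cost of completion.**

$$\lim_{\Lambda\to\infty}\frac{\log\mathcal C(\Lambda)}\Lambda=\sqrt{\pi^2-T_0^2}.$$

*For the local brane operators of (B) with $\mu_0<\pi$, the exponent is $\sqrt{\pi^2-\mu_0^2}$.*

**Lower bound.** Take $\eta>0$ small and set $a=\pi-2\eta$. Choose a real even $g$ with $\hat g\in C_c^\infty(-\eta,\eta)$ such that

$$F_g(s)=\int g(\nu)\cos(\nu s)\,d\rho_0=(F_0*\hat g)(s)$$

is not identically zero on $[0,T_0+\eta]$. A sufficiently narrow approximate identity $\hat g$ has this property.

We use the transform of the Kaiser–Bessel window, which is also the Fourier transform of the planar wave kernel:

$$k_\Lambda(\nu)=\frac{\sin a\sqrt{\nu^2-\Lambda^2}}{\sqrt{\nu^2-\Lambda^2}}=\frac1{2\pi}\iint_{s^2+t^2<a^2}\frac{\cos(\nu s)\,e^{\Lambda t}\,ds\,dt}{\sqrt{a^2-s^2-t^2}}=\int_0^aI_0\big(\Lambda\sqrt{a^2-s^2}\big)\cos(\nu s)\,ds. \tag{7.1}$$

The product $gk_\Lambda$ is admissible in (3.1), and $|k_\Lambda|\le a$ for $\nu\ge\Lambda$. Hence $J(\Lambda)=\int gk_\Lambda\,d\rho_0$ satisfies

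$$|J(\Lambda)|\le a\,\sup_\nu\big[(1+|\nu|)^p|g(\nu)|\big]\;\mathcal C(\Lambda). \tag{7.2}$$

By (7.1),

$$J(\Lambda)=\int_{-a}^ae^{\Lambda t}\,\Phi\big(\sqrt{a^2-t^2}\big)\,dt,\qquad\Phi(R)=\frac1{2\pi}\int_{-R}^R\frac{F_g(s)\,ds}{\sqrt{R^2-s^2}}.$$

Abel's integral equation has a unique solution, so $\Phi$ is not identically zero on $[0,T_0+\eta]$. The support of the $t$ integrand therefore has right endpoint

$$t_*\ge\sqrt{a^2-(T_0+\eta)^2}.$$

The Paley–Wiener and Ahlfors–Heins theorems [18] state that, for such an integral, $\Lambda^{-1}\log|J(\Lambda)|\to t_*$ outside a set of finite logarithmic measure. For large $\Lambda$, the interval $[(1-\eta)\Lambda,\Lambda]$ contains a point outside that set. Since $\mathcal C$ is nondecreasing, (7.2) gives

$$\liminf\Lambda^{-1}\log\mathcal C(\Lambda)\ge(1-\eta)\,t_*.$$

Letting $\eta\to0$ proves the lower bound.

**Upper bound.** Let $f$ be real and admissible in (3.1), with $|f(\nu)|\le(1+\nu)^{-p}$ for $\nu\ge\Lambda$. The function $\tilde f(k)=f(\sqrt{k^2+\Lambda^2})$ is entire, of exponential type at most $\pi$. On the real axis it is bounded by $(1+|k|)^{-p}$. The Phragmén–Lindelöf principle, applied to $(k\pm i)^p\tilde f$, gives

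$$|\tilde f(k)|\le C(1+|k|)^{-p}e^{\pi|\mathrm{Im}\,k|}.$$

For $k^2=z^2-\Lambda^2$ we have $|z|\le|k|+\Lambda$ and

$$2(\mathrm{Im}\,k)^2=|k^2|-\mathrm{Re}\,k^2\le2(y^2+\Lambda^2).$$

It follows that

$$|f(z)|\le C(1+\Lambda)^p(1+|z|)^{-p}e^{\pi\sqrt{y^2+\Lambda^2}}.$$

Shift the Fourier inversion contour to height $y\ge0$. For $j\le q$ this gives

$$|\hat f^{(j)}(s)|\le C(1+\Lambda)^p\exp\big(\pi\sqrt{y^2+\Lambda^2}-|s|y\big).$$

Set $T'=\max(T_0-\eta,0)$, $\gamma=\sqrt{\pi^2-T'^2}$ and $y=\Lambda T'/\gamma$. For $|s|\ge T'$ the exponent is at most $\gamma\Lambda$. The distribution $F_0$ has order at most $q$ and vanishes on $(-T_0,T_0)$. Therefore

$$\Big|\int f\,d\rho_0\Big|\le C_\eta(1+\Lambda)^pe^{\gamma\Lambda}.$$

So $f\mapsto\int f\,d\rho_0$ is a bounded functional of $(1+\nu)^pf\in C_0[\Lambda,\infty)$. The Hahn–Banach and Riesz theorems represent it by a real measure $m$ on $[\Lambda,\infty)$, with $\|m\|_p$ at most the same bound. Then $\rho_0-m$ is a causal completion. Letting $\eta\to0$ proves (C). ∎

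**The near-critical brane.** As $\alpha\to0$, the exponent behaves as $\sqrt{2\pi\alpha}$, which is much larger than $\alpha$. In a solvable case we can give a bound that is uniform in $\alpha$.

Take pure AdS with $\alpha\le\pi/2$, $\kappa=1/2$, $\beta=\zeta=0$, and no $\psi_j$. Then $V=0$ and $\mathcal G_{u_0}(z^2)=1/\cos\mu_0z$. Hence $F_0=2\delta'(s-\mu_0)$ on $0\le s<3\mu_0$.

Choose $a=\pi-\alpha/4$ and $g(\nu)=g_1(\alpha\nu)$. Here $\hat g_1\ge0$ is a fixed even bump of unit integral supported in $(-\frac14,\frac14)$. The product $gk_\Lambda$ is again admissible, and (7.1) gives

$$J(\Lambda)=2\int\hat g(s-\mu_0)\,\frac{\Lambda s\,I_1(\Lambda\sqrt{a^2-s^2})}{\sqrt{a^2-s^2}}\,ds .$$

On the support of the integrand, $s>1$ and $a^2-s^2>2\alpha$. Since $I_1(x)/x$ is increasing, (7.2) yields

$$\mathcal C(\Lambda)\ge c_p\,\alpha^{p-1/2}\,\Lambda\,I_1\big(\Lambda\sqrt{2\alpha}\big),$$

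with $c_p>0$ independent of $\alpha$ and $\Lambda$.

A completion whose cost is bounded by a power of $1/\alpha$ can therefore preserve the data only up to

$$\Lambda=O\big(\alpha^{-1/2}\log(1/\alpha)\big).$$

This is parametrically below the geometric cutoff $1/\alpha$.

The bound concerns exact preservation of masses and couplings. The kernel $k_\Lambda$ is exponentially large below $\Lambda$, so small changes to the light data can evade it. It does not contradict the approximate low-energy causality advocated in [6,7].

## 8 Conclusion and discussion

For covariant generalized free scalars, micro-causality between brane and bath is equivalent to the single condition $T_\rho\ge\pi$. The condition covers dictionaries that lie outside the criterion of [8]. For brane worlds with finitely many brane fields it reduces to $\mu_0\ge\pi$. This fails in pure AdS, including the DES-type models considered here, and it holds in sufficiently deep Janus backgrounds.

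When the condition fails, the failure can be measured exactly. At non-negative tension, causal operators need a diamond of half-height $\pi-\mu_0$. A causal completion has cost exponent $\sqrt{\pi^2-\mu_0^2}$.

Commutators of linear fields are c-numbers, so (G) and (B) hold in every state on these backgrounds, including time-dependent states. We have not treated backreacted evaporating geometries, spinning fields or gravitational dressing. At finite $N$ we have proved that the gap condition is necessary, but not that it is sufficient.

It would be interesting to compute the mixed spectral measures of the string constructions of [5]. Their internal spaces supply additional towers, and (N) specifies the density that a causal brane operator would require.
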